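\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round, authoryear]{natbib}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\LAS}{\operatorname{LAS}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Lasserre Rank of the Cropped Hypercube up to Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The \emph{cropped hypercube} consists of the points of $[0,1]^n$ at $\ell_1$-distance at least $\rho$ from every vertex. Cornu\'ejols, Patil and Wei showed that its Lasserre rank is $\frac n2+c_\rho\sqrt n+o(\sqrt n)$ for fixed $0<\rho<1$. We determine the rank up to rounding, in every dimension and for every $\rho$. For $\rho=1/2$ and all $n\ge2$, it lies between $\lfloor \frac n2+c_{1/2}\sqrt{n+1/3}\rfloor$ and $\lfloor \frac n2+c_{1/2}\sqrt{n+1}\rfloor$. For all $n\geq 2$ and $0<\rho\le n/2$, it equals $\lfloor T\rfloor$ or $\lfloor T\rfloor+1$, where $T$ is obtained from the function $\rho\mapsto c_\rho$ by solving one scalar equation. After an explicit correction of $T$, the error inside the floor tends to zero uniformly in $\rho$. Finally, for almost every fixed $\rho>0$ and all large $n$, the rank is exactly $\lfloor\frac n2+c_\rho\sqrt{n+(5-2\rho-4c_\rho^2)/6}\rfloor$. Here ``almost every'' cannot be replaced by ``every''.
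\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\ge2$ and $N:=\{1,\dots,n\}$. The \emph{cropped hypercube} of depth $\rho>0$ is
\[
Q_{n,\rho}:=\bigl\{x\in[0,1]^n: g_I(x)\ge0\text{ for all }I\subseteq N\bigr\},\qquad
g_I(x):=\sum_{i\in I}x_i+\sum_{i\notin I}(1-x_i)-\rho .
\]
It is nonempty exactly when $\rho\le n/2$, which we assume throughout, and it has no integer point. Its Lasserre rank $r=r(n,\rho)$ is the first level of the Lasserre hierarchy at which the relaxation is empty.

The study of this rank goes back to \citet{laurent}, who conjectured that $r(n,1/2)=n-1$. The conjecture was disproved by \citet{klm}. \citet{kurpisz} then placed the rank between $n/2$ and $n/2+O(\sqrt{n\log n})$, and \citet{kw} raised the lower bound to $n/2+\Omega(\sqrt n)$. Exponentially small depths, where the rank reaches $n$, were considered by \citet{au}. The closest work to ours is that of \citet{cpw}. For $0<\rho<1$, they characterize the rank as the first sign change of a three-term recurrence, find the exact threshold for rank $n$, and prove that
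\begin{equation}\label{eq:cpw}
r(n,\rho)=\frac n2+c_\rho\sqrt n+o(\sqrt n)\qquad\text{for fixed }0<\rho<1 .
\end{equation}
Here $-2c_\rho$ is the largest real zero of the parabolic cylinder function $D_\rho$. We take this as the definition of $c_\rho$ for all $\rho>0$.

The rank is governed by the smallest zeros of Krawtchouk polynomials. Asymptotic expansions of these polynomials are available in several separate regimes \citep{liwong,qiuwong,dominici}. Explicit bounds on the extreme zeros were given by \citet{levenshtein}, \citet{kz}, \citet{area} and, most recently, \citet{shk}. When the degree is proportional to $n$, the explicit upper and lower bounds compared in the last paper differ by order $n^{1/3}$. That paper also gives an Airy approximation of the zero with error $O(1)$, for degrees between $\varepsilon n$ and $(1/2-\varepsilon)n$, extending an earlier expansion of Zhu and Li. We know of no earlier estimate that locates the rank within one unit for all $n$, or within a bounded error uniformly in $\rho$.

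We strengthen \eqref{eq:cpw} in three ways.
\begin{enumerate}
\item \emph{Every dimension.} For all $n\ge2$, with $c_{1/2}\approx0.3825$,
\begin{equation}\label{eq:half}
\Bigl\lfloor \frac n2+c_{1/2}\sqrt{n+1/3}\Bigr\rfloor\le r(n,1/2)\le\Bigl\lfloor \frac n2+c_{1/2}\sqrt{n+1}\Bigr\rfloor .
\end{equation}
The two sides are equal for all but at most $\sqrt{X+1}$ dimensions $n\le X$. Theorem~\ref{thm:sqrt} gives such bounds for each $0<\rho<1$.

\item \emph{Every depth.} For all $n\ge2$ and $0<\rho\le n/2$,
\begin{equation}\label{eq:main}
r(n,\rho)\in\{\lfloor T\rfloor,\ \lfloor T\rfloor+1\},
\end{equation}
where $T=T(n,\rho)$ is defined by \eqref{eq:T-shallow} for $\rho<1$ and by \eqref{eq:T-deep} for $\rho\ge1$ (Theorems~\ref{thm:shallow} and~\ref{thm:deep}). Moreover $r=\lfloor\widehat T+o(1)\rfloor$ uniformly over the whole range of $\rho$, where $\widehat T-T$ is explicit (Theorem~\ref{thm:uniform}). For $1\le\rho\le n/2$ we obtain the closed form
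\[
r=\frac n2-\sqrt{(\rho+\tfrac12)(n-\rho+\tfrac12)}+\Bigl(c_\rho+\sqrt{\rho+\tfrac12}\Bigr)\frac{(n-2\rho)^{2/3}}{(n-\rho+\frac12)^{1/6}}+O(1),
\]
with an absolute implied constant (Theorem~\ref{thm:closed}).

\item \emph{An exact formula.} For almost every $\rho>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:exact}
r(n,\rho)=\Bigl\lfloor\frac n2+c_\rho\sqrt{n+\gamma_\rho}\Bigr\rfloor,\qquad \gamma_\rho:=\frac{5-2\rho-4c_\rho^2}{6}.
\end{equation}
For every fixed $\rho$ the formula holds with an error $O(n^{-3/2})$ inside the floor. For a dense set of $\rho$ this error changes the value for infinitely many $n$ (Theorem~\ref{thm:exact}).
\end{enumerate}

Our bounds come from comparisons that are valid at finite $n$. For $\rho<1$, we express the sign of a Krawtchouk polynomial through a non-oscillatory integral and compare it with a Gaussian integral by changes of variable. One of them is the substitution of \citet{temme}, and Theorem~\ref{thm:shallow} can be viewed as a spectral analogue of the binomial tail inequalities of \citet{zs}. For $\rho\geq1$, we use the classical link between Krawtchouk and Jacobi polynomials \citep[see][]{koornwinder}. We compare the resulting differential equation with a harmonic oscillator on a half-line, by the positive test function method of \citet{barta}.

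Section~\ref{sec:prelim} recalls the hierarchy and its reduction to Krawtchouk polynomials. Sections~\ref{sec:shallow} and~\ref{sec:deep} treat $\rho<1$ and $\rho\ge1$. Section~\ref{sec:uniform} derives the uniform asymptotics, and Section~\ref{sec:exact} studies \eqref{eq:exact}.

\section{The Lasserre Hierarchy and Symmetry Reduction}\label{sec:prelim}

We follow the convention of \citet{laurent} and \citet{cpw}. The level-$t$ relaxation $\LAS_t$ of $Q_{n,\rho}$ is nonempty if and only if some linear functional $y$ on the real functions on $\{0,1\}^n$ satisfies
\[
y(1)=1,\qquad y(p^2)\ge0\quad(\deg p\le t+1),\qquad y(g_Ip^2)\ge0\quad(\deg p\le t,\ I\subseteq N).
\]
The relaxations are nested and $\LAS_n=\emptyset$. The rank $r$ is the least $t$ with $\LAS_t=\emptyset$.

The Krawtchouk polynomials $K_m(x):=[u^m](1-u)^x(1+u)^{n-x}$, $0\le m\le n$, are orthogonal for the distribution $\operatorname{Bin}(n,1/2)$, and $K_m(0)>0$. Their zeros are simple, lie in $(0,n)$ and interlace, and any two zeros of $K_m$ are separated by an integer \citep[Sections~3.3 and~3.41]{szego}. Let $\xi_m$ be the smallest zero of $K_m$, so that $n/2=\xi_1>\dots>\xi_n>0$.

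The next lemma is our starting point, and we claim no novelty for it. It combines the symmetry reduction of \citet[Section~3]{cpw} with the known largest eigenvalue of a Hamming ball \citep[see][]{as}.

\begin{lemma}\label{lem:zero}
For $1\le m\le n$, we have $r\ge m$ if and only if $\rho\le\xi_m$. In particular $r\ge1$, $K_r(\rho)\ge0$, and $K_{r+1}(\rho)<0$ if $r<n$.
\end{lemma}

\begin{proof}
The $2^n$ coordinate complementations preserve degrees and permute the $g_I$ transitively. Averaging a feasible $y$ over them gives the uniform expectation. Hence $\LAS_{m-1}\neq\emptyset$ if and only if $\sum_v g_N(v)p(v)^2\ge0$ whenever $\deg p\le m-1$.

We have $2g_N=n-2\rho-\sum_i(1-2x_i)$. In the basis $\prod_{i\in S}(1-2x_i)$, $|S|\le m-1$, the condition therefore says that the adjacency matrix of the Hamming ball of radius $m-1$ has largest eigenvalue at most $n-2\rho$. The Perron eigenvector depends only on $|S|$. So this is also the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i(n-i+1)}$, $1\le i<m$. By the three-term recurrence, its characteristic polynomial at $n-2x$ equals $m!\,K_m(x)$ \citep[Lemma~8]{cpw}. The eigenvalue is thus $n-2\xi_m$. The sign assertions follow from interlacing.
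\end{proof}

The lemma shows that $r$ is nonincreasing in $\rho$. Since $K_m(1)=\binom nm(1-2m/n)$, it also gives
\begin{equation}\label{eq:rho1}
r(n,1)=\lfloor n/2\rfloor .
\end{equation}

We use the following standard facts on $D_\rho$ \citep[Chapter~8]{erdelyi}. It is a solution of $D''=(z^2/4-\rho-1/2)D$ that is positive and decaying near $+\infty$, and it is entire in $(\rho,z)$. For $\rho>0$, the number $\rho+1/2$ is the lowest Dirichlet eigenvalue of $-d^2/dz^2+z^2/4$ on $(-2c_\rho,\infty)$. This eigenvalue is an analytic function of the endpoint with positive derivative. Hence $c_\rho$ is analytic on $(0,\infty)$, has negative derivative, and decreases from $+\infty$ to $-\infty$, with $c_1=0$.

\section{Shallow Cuts: Reduction to a Real Integral}\label{sec:shallow}

In this section $0<\rho<1$ and $c:=c_\rho>0$. The first theorem is suited to fixed $\rho$.

\begin{theorem}\label{thm:sqrt}
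Let $n\ge2$, $0<\rho<1$ and $\delta:=(2-\rho)/3$. Then
\[
\Bigl\lfloor\frac n2+c\sqrt{n+\delta-c^2}\Bigr\rfloor\le r\le\Bigl\lfloor\frac n2+c\sqrt{n+2\delta}\Bigr\rfloor ,
\]
where the lower bound is asserted when $c^2\le n$.
\end{theorem}

For $\rho=1/2$ we have $\delta=1/2$ and $c^2<1/6$, which gives \eqref{eq:half}. The two sides of \eqref{eq:half} can differ only if $n+1/3<k^2/(4c^2)\le n+1$ for a positive integer $k$. Each $k$ accounts for at most one $n$, so this happens for at most $2c\sqrt{X+1}<\sqrt{X+1}$ values $n\le X$. For example, at $n=10^3$, $10^4$ and $10^5$ both sides equal $512$, $5038$ and $50120$, the values that \citet{cpw} computed by recurrence.

To handle arbitrarily small $\rho$, let
\[
h(x):=\tfrac12(1+x)\log(1+x)+\tfrac12(1-x)\log(1-x),\qquad 0\le x\le1 .
\]
Then $h'=\artanh$ and $h(x)\ge x^2/2$. Define
\begin{equation}\label{eq:T-shallow}
x_*:=\max\{x\in[0,1]: n\,h(x)\le2c^2\},\qquad T:=\frac n2(1+x_*).
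\end{equation}

\begin{theorem}\label{thm:shallow}
For all $n\ge2$ and $0<\rho<1$,
\[
\lfloor T\rfloor\le r\le T+x_*\le T+\min\{1,\,2c/\sqrt n\}.
\]
\end{theorem}

Both proofs use the finite-part integral
\[
\F(f):=\int_0^\infty\frac{f(v)-f(0)}{v^{1+\rho}}\,dv
=\lim_{\varepsilon\downarrow0}\Bigl(\int_\varepsilon^\infty\frac{f(v)}{v^{1+\rho}}\,dv-\frac{f(0)}{\rho\,\varepsilon^{\rho}}\Bigr).
\]
Functions given on $[0,1)$ are extended by zero. We apply $\F$ to
\[
P_{n,k}(v):=(1+v)^{(n+k)/2}(1-v)^{(n-k)/2}\quad(0\le v<1),\qquad G_z(u):=e^{zu-u^2/2}\quad(u\ge0).
\]

\begin{lemma}\label{lem:sign}
For $1\le m\le n$ and real $z$,
\[
\sgn\F(P_{n,2m-n})=\sgn(\rho-\xi_m),\qquad \sgn\F(G_z)=\sgn(z-2c).
\]
\end{lemma}

\begin{proof}
The generating function gives $P_{n,2m-n}(v)=\sum_{i=0}^n(-1)^iK_i(m)v^i$ on $[0,1)$. Also $\F(v^i\mathbf 1_{[0,1)})=1/(i-\rho)$ for all $i\ge0$. Using the reciprocity $\binom nmK_i(m)=\binom niK_m(i)$ and then partial fractions, we get
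\[
\binom nm\F(P_{n,2m-n})=\sum_{i=0}^n(-1)^i\binom ni\frac{K_m(i)}{i-\rho}=\frac{n!\,K_m(\rho)}{\prod_{i=0}^n(i-\rho)} .
\]
The denominator is negative. As $K_m$ has at most one zero in $(0,1)$, the sign of $K_m(\rho)$ is that of $\xi_m-\rho$. This proves the first identity.

For $\operatorname{Re}\lambda<0$ we have $\Gamma(-\lambda)e^{z^2/4}D_\lambda(-z)=\int_0^\infty u^{-1-\lambda}G_z(u)\,du$ \citep[Section~8.3]{erdelyi}. Analytic continuation to $\lambda=\rho$ turns the right side into $\F(G_z)$. Hence $\F(G_{2c})=0$. Finally, $\F(G_z)$ is strictly increasing in $z$ by its definition.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $1\le m\le n$, $k:=2m-n$ and $z\in\mathbb R$. Let $u$ be smooth on $[0,1)$ with $u(0)=0$ and $u'>0$, and set
\[
J(v):=\Bigl(\frac{u'(0)\,v}{u(v)}\Bigr)^{1+\rho}\,\frac{u'(v)}{u'(0)}\,G_z(u(v)),\qquad J(0):=1.
\]
\begin{enumerate}
\item[(a)] If $P_{n,k}\le J$ and $z\le2c$, then $r\ge m$.
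\item[(b)] If $J\le P_{n,k}$, $u(1^-)=\infty$ and $r\ge m$, then $z\le2c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By substitution,
\[
\int_\varepsilon^1J(v)v^{-1-\rho}\,dv=u'(0)^\rho\int_{u(\varepsilon)}^{u(1^-)}G_z(s)s^{-1-\rho}\,ds .
\]
Since $\varepsilon^{-\rho}-u'(0)^\rho u(\varepsilon)^{-\rho}=O(\varepsilon^{1-\rho})$, it follows that $\F(J)\le u'(0)^\rho\F(G_z)$, with equality if $u(1^-)=\infty$. The functional $\F$ is monotone on functions with the same value at $0$. Both claims now follow from Lemmas~\ref{lem:zero} and~\ref{lem:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
For the upper bound, take $m=r$, $\alpha:=\sqrt{n+2\delta}$, $z:=k/\alpha$ and $u:=\alpha y$, where $y=\artanh v$. Then $P_{n,k}=e^{ky}(\cosh y)^{-n}$ and
\[
\frac J{P_{n,k}}=\Bigl(\frac{\sinh y}{y}\Bigr)^{1+\rho}(\cosh y)^{n+1-\rho}e^{-\alpha^2y^2/2}.
\]
This is at most $1$, because $\sinh y\le ye^{y^2/6}$, $\cosh y\le e^{y^2/2}$ and $(1+\rho)/3+n+1-\rho=\alpha^2$. Lemma~\ref{lem:compare}(b) gives $2r-n\le2c\alpha$.

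For the lower bound, take $\alpha:=\sqrt{n+\delta-c^2}$ and $m:=\lfloor n/2+c\alpha\rfloor$. Since $2c\alpha\le n+\delta$, we have $m\le n$. By \eqref{eq:rho1} we may assume $k>0$, so that $0<z:=k/\alpha\le2c$. Let $u:=\alpha\theta$, where $\theta=\arcsin v$. Then $J=(\sin\theta/\theta)^{1+\rho}\sec\theta\,e^{k\theta-\alpha^2\theta^2/2}$, and
\[
\frac{d}{d\theta}\log\frac{P_{n,k}}J=z\alpha(\sec\theta-1)-\alpha^2(\tan\theta-\theta)+(\alpha^2-n-1)\tan\theta+(1+\rho)\Bigl(\frac1\theta-\cot\theta\Bigr).
\]
The inequality $(\sec\theta-1)^2\le\tan\theta\,(\tan\theta-\theta)$ is equivalent to $\theta/2\le\tan(\theta/2)$. Maximizing over $\alpha$, we see that the first two terms sum to at most
\[
\frac{z^2(\sec\theta-1)^2}{4(\tan\theta-\theta)}\le c^2\tan\theta .
\]
Next, $\sin\theta-\theta\cos\theta\le\theta^3/3$ and $\theta^2\le\sin\theta\tan\theta$ give $1/\theta-\cot\theta\le\frac13\tan\theta$. The derivative is therefore at most $(\delta-1+(1+\rho)/3)\tan\theta=0$. Hence $P_{n,k}\le J$, and Lemma~\ref{lem:compare}(a) gives $r\ge m$.
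\end{proof}

For Theorem~\ref{thm:shallow} we use the change of variable that makes $P_{n,k}$, or $P_{n+2,k}$, exactly Gaussian.

\begin{lemma}\label{lem:entropy}
Let $n/2<m\le n$ and $k:=2m-n$.
\begin{enumerate}
\item[(a)] If $n\,h(k/n)\le2c^2$, then $r\ge m$.
\item[(b)] If $r\ge m$, then $(n+2)\,h(k/(n+2))\le2c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real numbers $\ell>k>0$, put $x:=k/\ell$ and $z:=\sqrt{2\ell h(x)}$. The function $\log P_{\ell,k}$ has derivative $\ell(x-v)/(1-v^2)$ and takes the value $z^2/2$ at $v=x$. Thus
\[
\log P_{\ell,k}(v)=\frac{z^2}2-\frac{(v-x)^2q(v)^2}{2},\qquad q(v):=\Bigl(2\ell\int_0^1\frac{s\,ds}{1-((1-s)x+sv)^2}\Bigr)^{1/2}.
\]
The integrand is increasing and log-convex in $v\in[0,1)$, so the same holds for $q$. Setting $v=0$ gives $z=xq(0)$. Hence $u(v):=z+(v-x)q(v)$ satisfies
\begin{equation}\label{eq:temme}
P_{\ell,k}(v)=G_z(u(v)),\qquad u(0)=0,\qquad u(1^-)=\infty,\qquad u'(v)=\frac{\ell}{(1-v^2)q(v)} .
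\end{equation}

(a) Suppose first that $k<n$, and take $\ell=n$. The difference
\[
\frac{u(v)}v-q(0)=\frac{(v-x)(q(v)-q(0))}{v}
\]
has the sign of $v-x$, while $G_z'(u(v))$ has the opposite sign. Integration by parts gives
\[
\rho\,\F(P_{n,k})=\int_0^1v^{-\rho}P_{n,k}'(v)\,dv=\int_0^\infty\Bigl(\frac uv\Bigr)^\rho u^{-\rho}G_z'(u)\,du\le q(0)^\rho\rho\,\F(G_z)\le0 ,
\]
where the last step uses $z\le 2c$. This argument applies to all real $k\in(0,n)$ that satisfy the hypothesis. So $\F(P_{n,k})\le0$ also holds when $k=n$, by letting $k\uparrow n$. Lemmas~\ref{lem:zero} and~\ref{lem:sign} give $r\geq m$.

(b) Take $\ell=n+2$. By \eqref{eq:temme}, Jensen's inequality and the convexity of $\log q$,
\[
u(v)\ge\ell\int_0^v\frac{ds}{q(s)}\ge\frac{\ell v}{\sqrt{q(0)q(v)}},\qquad\text{that is,}\qquad \frac{u'(0)v}{u(v)}\le\sqrt{\frac{q(v)}{q(0)}} .
\]
Since $P_{n+2,k}=(1-v^2)P_{n,k}$, the function $J$ of Lemma~\ref{lem:compare} satisfies
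\[
\frac{J(v)}{P_{n,k}(v)}=\Bigl(\frac{u'(0)v}{u(v)}\Bigr)^{1+\rho}\frac{q(0)}{q(v)}\le\Bigl(\frac{q(0)}{q(v)}\Bigr)^{(1-\rho)/2}\le1 .
\]
Lemma~\ref{lem:compare}(b) gives $z\le2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Let $m=\lfloor T\rfloor$. If $m\le n/2$, then $r\ge m$ by \eqref{eq:rho1}. Otherwise $0<(2m-n)/n\le x_*$, and Lemma~\ref{lem:entropy}(a) applies. For the upper bound we may assume $r>n/2$. Lemma~\ref{lem:entropy}(b) with $m=r$ implies $(2r-n)/(n+2)\le x_*$, which is $r\le T+x_*$. Finally, $x_*\le2c/\sqrt n$ because $h(x)\ge x^2/2$.
\end{proof}

\section{Deep Cuts: Reduction to an Eigenvalue Problem}\label{sec:deep}

For $a,b\ge0$ not both zero, let $\Lambda(a,b)$ be the lowest eigenvalue of
\[
-\psi''+V\psi=\Lambda\psi\ \text{ on }(0,\infty),\qquad\psi(0)=0,\qquad V(x):=ax^2+2bx ,
\]
and set $\Lambda(0,0):=0$. Rescaling $x$ and completing the square give
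\begin{equation}\label{eq:scaling}
\Lambda(s^4a,s^3b)=s^2\Lambda(a,b),\qquad \Lambda(1,-\sqrt2\,c_\lambda)=2\lambda+1-2c_\lambda^2\quad(\lambda\ge1).
\end{equation}
Thus $\Lambda$ is a reparametrization of the function $\lambda\mapsto c_\lambda$, and $\Lambda(a,0)=3\sqrt a$.

Let $\psi$ be the positive eigenfunction with $\psi'(0)=1$. Let $M_1,M_2$ be the first two moments of the probability measure proportional to $\psi^2dx$. By first-order perturbation theory, $\Lambda$ is $C^1$ on the closed quadrant minus the origin, with $\partial_a\Lambda=M_2$ and $\partial_b\Lambda=2M_1$. Moreover,
\begin{equation}\label{eq:virial}
\Lambda=2aM_2+3bM_1,\qquad \Lambda\ge3\sqrt a+2bM_1 .
\end{equation}
The identity is the derivative of the scaling relation at $s=1$. The inequality follows by using $\psi$ as a test function for $\Lambda(a,0)$.

Now let $1\le\rho\le n/2$, and put $\nu:=n/2-\rho$ and $E:=\rho(n-\rho)+n/2-2$. Note that
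\begin{equation}\label{eq:E}
E+\nu^2+2=\tfrac n2\bigl(\tfrac n2+1\bigr).
\end{equation}
Define
\begin{equation}\label{eq:T-deep}
T:=\frac n2-\mu_*,\qquad\text{where $\mu_*\ge0$ solves}\qquad \mu_*^2+\Lambda(\mu_*^2+\nu^2,\mu_*\nu)=E .
\end{equation}
The left side of the equation increases strictly from $3\nu$ to infinity. Also $3\nu\le E$, by \eqref{eq:E} and $\nu\le n/2-1$. So $\mu_*$ exists and is unique. From $\mu_*^2+3\mu_*\le E$ we get $T\ge1$.

\begin{theorem}\label{thm:deep}
For all $n\ge2$ and $1\le\rho\le n/2$,
\[
\lfloor T\rfloor\le r\le T+\min\Bigl\{1,\ \frac3{\sqrt{\rho(n-\rho)}}\Bigr\}.
\]
\end{theorem}

Together with Theorem~\ref{thm:shallow}, this gives \eqref{eq:main}. If $\rho=1$, then $T=n/2$, and if $\rho=n/2$, then $T=1$. In both cases $r=\lfloor T\rfloor$. For the rest of the section we assume $1<\rho<n/2$. Then $\nu>0$ and $\mu_*>0$. Also $r<n/2$, by \eqref{eq:rho1} and because $K_{n/2}(1)=0$ for even $n$.

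For $\mu>0$, take $a=\mu^2+\nu^2$ and $b=\mu\nu$ in $V$, and define on $(0,1)$ the operator
\[
\L_\mu f:=-\bigl((1-x^2)f'\bigr)'+\Bigl(\frac{V(x)}{1-x^2}+\mu^2-E-2\Bigr)f .
\]

\begin{lemma}\label{lem:jacobi}
Let $1\le m<n/2$ and $\mu:=n/2-m$. Set
\[
w(x):=(1-x)^{(\mu+\nu)/2}(1+x)^{(\mu-\nu)/2}P_m^{(\mu+\nu,\,\mu-\nu)}(x),
\]
where $P_m^{(\alpha,\beta)}$ is the Jacobi polynomial. Then $\L_\mu w=0$, and $w$ is positive just to the left of $1$. Moreover, $r\ge m$ if and only if $w$ has no zero in $(0,1)$.
\end{lemma}

\begin{proof}
The Jacobi differential equation, which is valid for all values of the parameters, reads
\[
-\bigl((1-x^2)w'\bigr)'+\frac{\mu^2+\nu^2+2\mu\nu x}{1-x^2}\,w=(m+\mu)(m+\mu+1)\,w .
\]
By \eqref{eq:E}, this is $\L_\mu w=0$. With $p:=(1+x)/2$, the explicit formula for Jacobi polynomials \citep[Eq.~(4.3.2)]{szego} gives
\[
P_m^{(\mu+\nu,\,\mu-\nu)}(x)=\sum_{i=0}^m(-1)^i\binom\rho i\binom{n-\rho}{m-i}(1-p)^ip^{m-i}.
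\]
At $p=1$ this equals $\binom{n-\rho}m>0$. As a polynomial in $\rho$, the right side is the orthogonal polynomial of degree $m$ for $\operatorname{Bin}(n,p)$. Its smallest zero $\xi_m(p)$ is continuous in $p$, equals $\xi_m$ at $p=1/2$, and tends to $n-m+1>\rho$ as $p\uparrow1$.

Markov's theorem \citep[Theorem~7.1.1]{ismail} states that the zeros of orthogonal polynomials increase strictly with a parameter if the logarithmic derivative of the weight in that parameter is strictly increasing on the support. Here that derivative is $i/p-(n-i)/(1-p)$ at the point $i$, so $\xi_m(p)$ is strictly increasing. If $\rho\le\xi_m$, then $\rho<\xi_m(p)$ for all $p\in(1/2,1)$, and $w$ has no zero in $(0,1)$. If $\rho>\xi_m$, then $\rho=\xi_m(p)$ for some such $p$. Lemma~\ref{lem:zero} completes the proof.
\end{proof}

We next build an approximate solution of $\L_\mu f=0$ from $\psi$. Let $\chi:=1/x-\psi'/\psi$. This function is smooth on $[0,\infty)$, we have $\psi=x\exp(-\int_0^x\chi)$, and
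\begin{equation}\label{eq:riccati}
\chi'+\frac{2\chi}x=\chi^2-V+\Lambda .
\end{equation}

\begin{lemma}\label{lem:riccati}
If $a,b>0$, then $\chi>0$ and $0\le V-\chi^2\le 6b\chi/\Lambda$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $\beta\in\{0,3b/\Lambda\}$, let $W:=\sqrt{V+\beta^2}-\beta$, so that $V=W^2+2\beta W$. By \eqref{eq:virial}, $\beta\le b/\sqrt a$. Hence $W\ge\sqrt a\,x$ and $W''=(a\beta^2-b^2)/(W+\beta)^3\le0$. As $W(0)=0$, both $W'$ and $W/x$ are nonincreasing. With $\omega:=x\psi\exp(-\int_0^xW)$, equation \eqref{eq:riccati} gives
\[
\bigl(\omega(\chi-W)\bigr)'=\omega S,\qquad S:=\Lambda-2\beta W-W'-\frac{2W}x .
\]
The function $\omega(\chi-W)$ tends to zero at $0$ and at $\infty$, so $\int_0^\infty\omega S=0$.

If $\beta=0$, then $S$ is nondecreasing, so it is first nonpositive and then nonnegative. Therefore $\omega(\chi-W)\le0$, that is, $\chi\le\sqrt V$.

If $\beta=3b/\Lambda$, substituting $W'=(ax+b)/(W+\beta)$ and $W/x=(ax+2b)/(W+2\beta)$ gives
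\[
\frac SW=\Bigl(\frac\Lambda3-\frac{ax}W\Bigr)\Bigl(\frac1{W+\beta}+\frac2{W+2\beta}\Bigr)-2\beta .
\]
Both factors are nonnegative and nonincreasing. So $S$ is first nonnegative and then nonpositive, and $\chi\ge W>0$. This yields $V\le\chi^2+2\beta\chi$.
\end{proof}

Define the test function
\[
\varphi(x):=x\exp\Bigl(-\int_0^x\frac{\chi(s)}{1-s^2}\,ds\Bigr),\qquad 0\le x<1,
\]
and write $\langle\cdot\rangle$ for the average with respect to $\varphi^2dx$ on $(0,1)$. Near $x=1$, both $\varphi$ and $w$ are comparable to positive powers of $1-x$, and their logarithmic derivatives are $O(1/(1-x))$. Consequently, the integrals below converge and all boundary terms at $1$ vanish.

\begin{lemma}\label{lem:test}
Let $\mu>0$, $a=\mu^2+\nu^2$ and $b=\mu\nu$. Then
\[
\L_\mu\varphi=(\mu^2+\Lambda-E+U)\,\varphi,\qquad U:=\frac{x^2(V-\chi^2)}{1-x^2}\ge0 .
\]
Moreover, $\langle U\rangle\le12b\langle x\rangle/\Lambda$ and $\langle x\rangle\le M_1$.
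\end{lemma}

\begin{proof}
We have $(1-x^2)\varphi'=(1/x-x-\chi)\varphi$. Differentiating and using \eqref{eq:riccati}, we get
\[
-\frac{((1-x^2)\varphi')'}{\varphi}+\frac V{1-x^2}=2+\chi'+\frac{2\chi}x+\frac{V-\chi^2}{1-x^2}=2+\Lambda+U .
\]
Lemma~\ref{lem:riccati} gives $0\le U\le(6b/\Lambda)\,x^2\chi/(1-x^2)$, and integration by parts gives
\[
\int_0^1\frac{x^2\chi}{1-x^2}\varphi^2\,dx=-\frac12\int_0^1x^4\Bigl(\frac{\varphi^2}{x^2}\Bigr)'dx=2\int_0^1x\varphi^2\,dx .
\]
This proves the bound on $\langle U\rangle$. Finally, since $\chi>0$, the ratio $\varphi/\psi$, extended by zero, is nonincreasing on $(0,\infty)$. Hence $\langle x\rangle\le M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
For the lower bound, let $m=\lfloor T\rfloor$ and $\mu=n/2-m\ge\mu_*$. Take $\Lambda$, $\varphi$ and $U$ at this value of $\mu$, so that $\mu^2+\Lambda\ge E$. Suppose $r<m$. By Lemma~\ref{lem:jacobi}, $w$ has a largest zero $x_0$ in $(0,1)$. We have $w>0$ on $(x_0,1)$, and $w'(x_0)>0$ by uniqueness for the differential equation. Lemma~\ref{lem:test} and Green's identity give the contradiction
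\[
0\le\int_{x_0}^1w\,\L_\mu\varphi\,dx=-(1-x_0^2)\,\varphi(x_0)\,w'(x_0)<0 .
\]

For the upper bound, let $m=r$ and $\mu=n/2-r\ge1/2$. We may assume $d:=r-T=\mu_*-\mu>0$. Then $r\ge2$, so $n\ge5$ and $E\ge\rho(n-\rho)$. This time take $\Lambda$, $\varphi$ and $U$ at $\mu_*$, so that $\L_{\mu_*}\varphi=U\varphi$. By Lemma~\ref{lem:jacobi}, $w>0$ on $(0,1)$. Therefore
\[
\int_0^1\varphi\,\L_\mu\varphi\,dx=\int_0^1(1-x^2)\,w^2\bigl((\varphi/w)'\bigr)^2dx\ge0 .
\]
The boundary term $(1-x^2)\varphi(\varphi'-\varphi w'/w)$ vanishes at $0$ because $\varphi=O(x)$ and $w'/w=O(1/x)$. The operator $\L_{\mu_*}-\L_\mu$ is multiplication by $d(\mu_*+\mu+2\nu x)/(1-x^2)$. With $y:=\nu\langle x\rangle$, we obtain
\begin{equation}\label{eq:d}
d\,(\mu_*+\mu+2y)\le\langle U\rangle\le\frac{12\mu_*y}{\Lambda}.
\end{equation}
Since $y\le\nu M_1$ and $M_2\ge M_1^2$, the relations \eqref{eq:virial} imply
\[
\Lambda\ge\mu_*(3+2y)\qquad\text{and}\qquad\Lambda\ge y(3\mu_*+2y).
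\]

By the first bound, the right side of \eqref{eq:d} is at most $12y/(3+2y)<1+2y$. As $\mu_*+\mu\ge1$, this proves $d<1$. It follows that $\mu_*<\mu+1\le3\mu$, and so
\[
\mu_*+\mu+2y\ge\tfrac43\bigl(\mu_*+\tfrac32y\bigr)\ge\tfrac43\sqrt{(\mu_*+y)(\mu_*+2y)} .
\]
The function $\Lambda\mapsto\sqrt{\mu_*^2+\Lambda}/\Lambda$ is decreasing and $E=\mu_*^2+\Lambda$. Hence the second bound gives
\[
\frac{\sqrt E}\Lambda\le\frac{\sqrt{(\mu_*+y)(\mu_*+2y)}}{y(3\mu_*+2y)} .
\]
Inserting the last two estimates in \eqref{eq:d} yields $d\sqrt E\le9\mu_*/(3\mu_*+2y)\le3$.
\end{proof}

\section{Uniformly Tight Asymptotics}\label{sec:uniform}

The errors in Theorems~\ref{thm:shallow} and~\ref{thm:deep} tend to zero unless $\rho<1$ and $x_*$ stays away from zero. In that case $\rho$ is exponentially small, and a bounded correction is needed. Let
\[
\sigma(x):=\frac1{4\artanh x}\,\log\frac{x^2}{2h(x)(1-x^2)},\qquad\sigma(0):=0,\qquad\sigma(1):=\frac12 .
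\]
This function is continuous on $[0,1]$. Put $\widehat T:=T+\sigma(x_*)$ for $\rho<1$ and $\widehat T:=T$ for $\rho\ge1$.

\begin{theorem}\label{thm:uniform}
There is a sequence $\varepsilon_n\to0$ such that, for all $n\ge2$ and all $0<\rho\le n/2$,
\[
\lfloor\widehat T-\varepsilon_n\rfloor\le r\le\lfloor\widehat T+\varepsilon_n\rfloor .
\]
\end{theorem}

We first examine the depths at which the rank jumps. By \eqref{eq:rho1}, $\xi_m<1$ when $m>n/2$.

\begin{lemma}\label{lem:jump}
As $n\to\infty$, we have $\max_{n/2<m\le n}|\widehat T(n,\xi_m)-m|\to0$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of pairs $(n,m)$ along which $x:=(2m-n)/n$ converges to some $\bar x\in[0,1]$. For $\xi_m<\rho<1$, Theorem~\ref{thm:shallow} gives $T<m$, hence $x_*<1$ and $nh(x_*)=2c^2$. Now set $\rho=\xi_m$, so that $r=m$. By continuity and Theorem~\ref{thm:shallow},
\[
nh(x_*)=2c^2,\qquad 0\le m-T\le x_*\le1 .
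\]
In particular $x_*\to\bar x$, and we must show that $m-T\to\sigma(\bar x)$. This is immediate if $\bar x=0$.

Suppose $\bar x>0$. Then $z:=2c\sim\sqrt{2nh(\bar x)}$, so $\rho\to0$. By Lemma~\ref{lem:sign} and scaling, $\F(f)=0$ for both $f=P_{n,2m-n}$ and $f(v)=G_z(zv)$. For fixed $0<\varepsilon<\bar x/2$, this says
\[
\frac{1}{\rho\,\varepsilon^{\rho}}=\int_0^\varepsilon\frac{f(v)-1}{v^{1+\rho}}\,dv+\int_\varepsilon^\infty\frac{f(v)}{v^{1+\rho}}\,dv .
\]
In both cases the first integral is $O(nf(\varepsilon))$, which is exponentially smaller than the second. The measure $(1+v)^m(1-v)^{n-m}dv$ on $[-1,1]$ has mass $2^{n+1}/((n+1)\binom nm)$. After normalization it is a beta distribution that concentrates at $\bar x$. The measure $e^{z^2(v-v^2/2)}dv$ on the real line has mass $\sqrt{2\pi}\,e^{z^2/2}/z$ and concentrates at $1$. Therefore
\[
\frac{2^{n+1}}{\bar x\,n\binom nm}\sim\frac1\rho\sim\sqrt{\frac{\pi}{nh(\bar x)}}\;e^{nh(x_*)} .
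\]
Write $2^n/\binom nm=Ae^{nh(x)}$. Taking logarithms gives
\begin{equation}\label{eq:log}
\int_T^m\log\frac s{n-s}\,ds=n\bigl(h(x)-h(x_*)\bigr)=\log\Bigl(\frac{\bar x}{2A}\sqrt{\frac{\pi n}{h(\bar x)}}\Bigr)+o(1).
\end{equation}

If $\bar x<1$, Stirling's formula gives $A\sim\sqrt{\pi n(1-\bar x^2)/2}$. The left side of \eqref{eq:log} is $2(m-T)\artanh\bar x+o(1)$, so $m-T\to\sigma(\bar x)$.

If $\bar x=1$, then $A=\Theta(\sqrt{n-m+1})$ and $B:=\log(n/(n-m+1))\to\infty$. Equation \eqref{eq:log} becomes $(m-T)B=B/2+O(1)$, so $m-T\to1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We need $r-o(1)\le\widehat T\le r+1+o(1)$, uniformly in $\rho$. For $\rho\ge1$ this follows from Theorem~\ref{thm:deep}, since $\rho(n-\rho)\ge n-1$.

Let $\rho<1$. Then $T$ is nonincreasing in $\rho$, and $|T-r|\le1$. A bounded change in $T$ changes $x_*$ by $O(1/n)$, and hence changes $\sigma(x_*)$ by $o(1)$. If $r>n/2$, then $\rho\le\xi_r$ and Lemma~\ref{lem:jump} give
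\[
\widehat T\ge\widehat T(n,\xi_r)-o(1)=r-o(1).
\]
If $r\le n/2$, the same bound holds because $T\ge r$ and $x_*=O(1/n)$. Likewise, if $r<n$, then $\rho>\xi_{r+1}$ gives $\widehat T\le r+1+o(1)$. If $r=n$, then $\widehat T\le n+1/2+o(1)$.
\end{proof}

For deep cuts, equation \eqref{eq:T-deep} can be solved in closed form up to a small error.

\begin{theorem}\label{thm:closed}
Let $1\le\rho\le n/2$, $\mu_0:=\sqrt{(\rho+\frac12)(n-\rho+\frac12)}$ and $s:=(\nu^2/\mu_0)^{1/3}$. Then
\begin{equation}\label{eq:closed}
T=\frac n2-\mu_0+\Bigl(c_\rho+\sqrt{\rho+\tfrac12}\Bigr)\frac{(n-2\rho)^{2/3}}{(n-\rho+\frac12)^{1/6}}+O\Bigl(\frac1{1+s}\Bigr),
\end{equation}
with an absolute implied constant. In particular, the error is $o(1)$ whenever $(n-2\rho)/\sqrt n\to\infty$.
\end{theorem}

\begin{proof}
Let $\Phi(d,\eta):=2d-\eta d^2-\Lambda(\eta,1-\eta d)$. Put
\[
u_0:=\sqrt{2\rho+1},\qquad\eta_0:=u_0^{-4/3}\le1,\qquad d_0:=u_0^{1/3}(u_0+\sqrt2\,c_\rho).
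\]
The third term of \eqref{eq:closed} equals $sd_0$. We have $1-\eta_0d_0=-\sqrt2\,c_\rho/u_0\in[0,1]$. Dividing the second identity in \eqref{eq:scaling}, at $\lambda=\rho$, by $u_0^{2/3}$ gives $\Phi(d_0,\eta_0)=0$. In particular $0\le d_0\le\Lambda(1,1)$.

Since $E=\mu_0^2-9/4$, equation \eqref{eq:T-deep} reads
\begin{equation}\label{eq:mu0}
\mu_0^2-\mu_*^2=\tfrac94+\Lambda(\mu_*^2+\nu^2,\mu_*\nu).
\end{equation}
Suppose $s\le1$. Then $\nu^2\le\mu_0$, and $\mu_0^2+\nu^2=(n+1)^2/4$ gives $\mu_0=\Theta(n)$. By scaling, $\Lambda(a,b)=O(\sqrt a+b^{2/3})$, so the right side of \eqref{eq:mu0} is $O(n)$. Thus $\mu_0-\mu_*=O(1)$, which proves \eqref{eq:closed} in this case.

Suppose $s>1$. Write $\mu_*=\mu_0-sd$ and $\eta:=s/\mu_0$, so that $0\le \eta d\le1$. We have
\[
\eta=\eta_0\Bigl(1-\frac{\rho+1/2}{n-\rho+1/2}\Bigr)^{2/3},\qquad\text{hence}\qquad0\le\eta_0-\eta=O(\rho^{1/3}/n)=O(s^{-2}).
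\]
Dividing \eqref{eq:mu0} by $\mu_0s=(\mu_0\nu)^{2/3}$ and using scaling gives
\[
2d-\eta d^2=\frac{9\eta}{4s^2}+\Lambda\Bigl(\eta+\frac{\mu_*^2}{\mu_0^2s^2},\,1-\eta d\Bigr).
\]
The left side is at least $d$. So $d$ and $d_0$ are both at most an absolute constant $C$.

On the compact set $\{0\le d\le C,\ 0\le\eta\le1,\ \eta d\le1\}$, the point $(\eta,1-\eta d)$ avoids the origin. There the derivatives of $\Lambda$ are bounded, and $\partial_d\Phi=2(1-\eta d)+\eta\,\partial_b\Lambda$ is bounded below by a positive constant. The last two displays thus give $\Phi(d_0,\eta)=O(s^{-2})$ and $\Phi(d,\eta)=O(s^{-2})$. It follows that $d=d_0+O(s^{-2})$, which is \eqref{eq:closed}.
\end{proof}

\section{An Exact Formula for Almost Every Depth}\label{sec:exact}

We return to fixed $\rho$ and ask whether the error inside the floor can be dropped altogether. For large $n$, write $R_n(\rho):=n/2+c_\rho\sqrt{n+\gamma_\rho}$, with $\gamma_\rho$ as in \eqref{eq:exact}. Call $n$ \emph{exceptional} for $\rho$ if $r(n,\rho)\ne\lfloor R_n(\rho)\rfloor$.

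\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(a)] For every fixed $\rho>0$, we have $r(n,\rho)=\lfloor R_n(\rho)+O(n^{-3/2})\rfloor$, and only $O(\sqrt X)$ values $n\le X$ are exceptional.
\item[(b)] For Lebesgue-almost every $\rho>0$, only finitely many $n$ are exceptional.
\item[(c)] For every $\rho$ in a dense $G_\delta$ subset of $(0,\infty)$, infinitely many $n$ are exceptional.
\end{enumerate}
\end{theorem}

As an example, take $\rho=1/2$, where $\gamma_{1/2}\approx0.569$, and $n=15$. The rank is $9$ and $R_{15}(1/2)\approx9.009$, whereas $n/2+c_{1/2}\sqrt n\approx8.981$.

\begin{lemma}\label{lem:expansion}
There is an analytic function $\kappa\not\equiv0$ on $(0,\infty)$ with the following property. On each compact interval in $(0,\infty)$ and for all large $n$, we have $r(n,\rho)=\lfloor\tau_n(\rho)\rfloor$, where $\tau_n$ is continuous and, uniformly on the interval,
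\[
\tau_n(\rho)=R_n(\rho)+\kappa(\rho)\,n^{-3/2}+O(n^{-5/2}).
\]
\end{lemma}

\begin{proof}
We carry the computation of \citet[Lemmas~9 and~10]{cpw} two orders further. Cauchy's formula on the unit circle gives, for all $0<\rho<n$,
\begin{equation}\label{eq:circle}
K_m(\rho)=\frac{2^{n+1}}\pi\int_0^{\pi/2}(\cos\theta)^{n-\rho}(\sin\theta)^\rho\cos\Bigl((n-2m)\theta-\frac{\pi\rho}2\Bigr)d\theta .
\end{equation}
Put $\theta=s/\sqrt n$. Let $\Omega_n(s):=(\cos\theta)^{n-\rho}(\sin\theta/\theta)^\rho$ for $\theta<\pi/2$, and $\Omega_n(s):=0$ otherwise. Then $K_m(\rho)$ is a positive multiple of $f_n((n-2m)/\sqrt n)$, where
\[
f_n(z):=\int_0^\infty s^\rho\,\Omega_n(s)\cos(zs-\pi\rho/2)\,ds .
\]
Use Taylor's formula for $s\le n^{1/8}$ and the bound $\cos\theta\le e^{-\theta^2/2}$ for larger $s$. This gives
\[
\Omega_n(s)=e^{-s^2/2}\Bigl(1+\frac{4\rho s^2-s^4}{12n}+\frac{p(\rho,s^2)}{n^2}\Bigr)+O\bigl(n^{-3}e^{-s^2/8}\bigr)
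\]
for a fixed polynomial $p$. Hence, uniformly in $z$ and also after differentiation in $z$,
\[
f_n=f-\frac{4\rho f''+f''''}{12n}+\frac{p(\rho,-\partial_z^2)f}{n^2}+O(n^{-3}),
\]
where \citep[Section~8.3]{erdelyi}
\[
f(z):=\int_0^\infty s^\rho e^{-s^2/2}\cos(zs-\pi\rho/2)\,ds=\sqrt{\pi/2}\;e^{-z^2/4}D_\rho(z).
\]

At $\zeta:=-2c_\rho$ we have $f=0$ and $f'>0$. The equation $f''+zf'+(\rho+1)f=0$ and its derivatives give $f''=-\zeta f'$ and $f''''=\zeta(2\rho+5-\zeta^2)f'$ at this point. So, for large $n$, the function $f_n$ is strictly increasing in a fixed neighborhood of $\zeta$. Its unique zero there depends continuously on $\rho$ and satisfies
\[
z_n=\zeta+\frac{\zeta(5-2\rho-\zeta^2)}{12n}+\frac{\zeta_2(\rho)}{n^2}+O(n^{-3}),
\]
with $\zeta_2$ analytic. The second term is $\zeta\gamma_\rho/(2n)$. Thus $\tau_n:=(n-z_n\sqrt n)/2$ has the stated expansion, with $\kappa$ analytic.

Theorems~\ref{thm:sqrt}, \ref{thm:deep} and~\ref{thm:closed} give $r=n/2+c_\rho\sqrt n+O(1)$ uniformly on the interval. Hence $(n-2m)/\sqrt n$ lies in the above neighborhood for $m=r$ and $m=r+1$. The inequalities $K_r(\rho)\ge0>K_{r+1}(\rho)$ then say that $r\le\tau_n<r+1$.

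It remains to show that $\kappa(4)\ne0$. For real $k$, the integrals $C_\ell:=\int_0^{\pi/2}\cos^\ell\theta\cos(k\theta)\,d\theta$ satisfy $\ell(\ell-1)C_{\ell-2}=(\ell^2-k^2)C_\ell$ for $\ell\geq 2$. For $\rho=4$, the integral in \eqref{eq:circle}, with $k$ in place of $n-2m$, is therefore
\[
C_{n-4}-2C_{n-2}+C_n=\frac{k^4-(6n-8)k^2+3n(n-2)}{n(n-1)(n-2)(n-3)}\,C_n .
\]
Here $\zeta^2=3+\sqrt6$, so $nz_n^2=3n-4+\sqrt{6n^2-18n+16}$. The coefficient of $1/n$ in the expansion of this expression is $5\sqrt6/24\neq0$. On the other hand, $\kappa(4)=0$ would imply $nz_n^2=\zeta^2(n+\gamma_4)+O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) The first claim is contained in Lemma~\ref{lem:expansion}. If $n$ is exceptional, then some integer $m$ lies within $O(n^{-3/2})$ of $R_n(\rho)$. The integer $k=2m-n$ then satisfies $k^2=4c_\rho^2n+O(1)$. For $\rho\ne1$, each $k$ accounts for $O(1)$ values of $n$, and $k=O(\sqrt X)$. For $\rho=1$ there are no exceptions, by \eqref{eq:rho1}.

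(b) Fix a compact interval. On it, $-R_n'(\rho)=\Theta(\sqrt n)$ for large $n$, because $c_\rho$ has negative derivative. So $R_n$ comes within $O(n^{-3/2})$ of only $O(\sqrt n)$ integers, and it does so for each of them on a set of measure $O(n^{-2})$. The depths for which $n$ is exceptional thus have measure $O(n^{-3/2})$. This is summable, and the Borel--Cantelli lemma applies.

(c) The zeros of $\kappa$ are isolated, so every open interval contains a nondegenerate compact interval on which $\kappa\ne0$. For all large $n$, we have $\tau_n\ne R_n$ throughout this interval. The continuous function $(\tau_n+R_n)/2$ varies by $\Theta(\sqrt n)$ on it, and so takes an integer value at an interior point. Near that point an integer lies strictly between $\tau_n$ and $R_n$, which makes $n$ exceptional. Hence, for each $n_0$, the depths with an exceptional $n\ge n_0$ contain a dense open set. Baire's theorem completes the proof.
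\end{proof}

Theorem~\ref{thm:exact} does not decide whether the particular depth $\rho=1/2$ has finitely many exceptional dimensions. By part (a), this would follow if $n^{3/2}$ times the distance from $R_n(1/2)$ to the nearest integer tended to infinity. That is a Diophantine question about the zero of $D_{1/2}$, and we leave it open.

\end{document}
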